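# Pairs of diagonal quartic forms in twenty-one variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the quantitative non-singular Hasse principle for pairs of diagonal quartic equations in 21 or more variables, under the same rank condition with which Brüdern and Wooley treated 22 variables. The proof combines a tenth moment estimate for smooth biquadrates with a trilinear inequality for quartic Weyl sums.

## 1. Introduction

Let $(A_j,B_j)\in\mathbb Z^2\setminus\{(0,0)\}$ for $1\le j\le s$. Let $\mathscr N(P)$ count the integer solutions with $|x_j|\le P$ of
$$A_1x_1^4+\dots+A_sx_s^4=B_1x_1^4+\dots+B_sx_s^4=0,\tag{1.1}$$
and put
$$q_0=\min_{(C,D)\in\mathbb Z^2\setminus\{(0,0)\}}\#\{j:\ CA_j+DB_j\ne0\}.$$
Call (1.1) *locally soluble* if it has a non-singular solution in every completion of $\mathbb Q$.

Brüdern and Wooley proved that local solubility implies $\mathscr N(P)\gg P^{s-8}$, first for $s\ge22$ and $q_0\ge s-7$ [3], and then for $s\ge22$ and $q_0\ge12$ [6]. They also obtained the asymptotic formula for $s\ge26$ and $q_0\ge15$ [7]. To my knowledge, fewer than 22 variables have been reached only for systems of special shape, as in [6, Theorem 1.2].

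For a single equation, Wang and Zhao [14] have recently shown that every large integer congruent to one of $1,\dots,11$ modulo 16 is a sum of eleven biquadrates. Eleven variables per equation would again give 22 for a pair. We go below this.

**Theorem 1.** *Let $s\ge21$ and $q_0\ge12$. If (1.1) is locally soluble, then $\mathscr N(P)\gg P^{s-8}$.*

In particular, every smooth complete intersection of two diagonal quartics in $\mathbb P^{20}$ over $\mathbb Q$ satisfies the Hasse principle.

There are two ingredients. Let $\mathcal A(X,R)$ be the set of positive integers up to $X$ with no prime factor exceeding $R$. Let $\mathcal B(X,R)$ consist of those members all of whose prime factors are congruent to 5 modulo 6.

**Theorem 2.** *For each $\varepsilon>0$ there is $\eta>0$ such that, whenever $2\le R\le P^\eta$,*
$$\int_0^1\Big|\sum_{x\in\mathcal B(P,R)}e(\alpha x^4)\Big|^{10}d\alpha\ll P^{6.1636+\varepsilon}.$$

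The exponent obtained in [4] for $\mathcal A(P,R)$ is $6.1991466$. What matters for us is that $0.1636<1/6$.

**Theorem 3.** *Let $F_1,F_2,F_3$ be sums of the form $\sum_{1\le x\le P}w(x)e(\alpha x^4)$ with $|w(x)|\le1$. Let $L_1,L_2,L_3$ be pairwise linearly independent integral linear forms in $\alpha,\beta$. Then, for all $u_1,u_2,u_3\in L^2(\mathbb R/\mathbb Z)$,*
$$\int_0^1\!\!\int_0^1|F_1(L_1)^2F_2(L_2)F_3(L_3)|\prod_{i=1}^3|u_i(L_i)|\,d\alpha\,d\beta\ll P^{2+\varepsilon}\prod_{i=1}^3\|u_i\|_2 .$$

Together these bound a two-dimensional moment of 19 Weyl sums with a loss smaller than $P^{1/4}$. Weyl's inequality for the two remaining variables recovers that loss.

**Sources of the ideas.** Theorem 3 is an asymmetric form of the cubic moment method of [3, 6, 7]. Theorem 2 uses the efficient differencing of Vaughan [11] and Wooley [15], applied twice, with three additions.

- The Cauchy–Schwarz step between the two differencings carries a weight that suppresses the major arcs. The weight is controlled by the rescaling argument of Liu and Zhao [10] and Brüdern and Wooley [8].
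- This weight prevents the usual removal of singular congruence classes by counting. For primes congruent to 5 modulo 6, however, the relevant congruence has no singular classes.
- We exploit cancellation in the sums over both differencing moduli. A mean square estimate for a sum over one modulus appears in [4]. The idea of seeking a fourth moment estimate by counting lattice points comes from [14]. We use no result of [14], and claim no priority over it for one-dimensional estimates.

## 2. Notation and quoted results

Write $e(z)=e^{2\pi iz}$, and let $\|z\|$ be the distance from $z$ to $\mathbb Z$. Unmarked integrals are over $\mathbb R/\mathbb Z$. The parameter $P$ is large. Put
$$f(\alpha;X)=\sum_{1\le x\le X}e(\alpha x^4),\quad h(\alpha;X)=\sum_{x\in\mathcal A(X,R)}e(\alpha x^4),\quad b(\alpha;X)=\sum_{x\in\mathcal B(X,R)}e(\alpha x^4).$$
We omit $X$ when $X=P$. By orthogonality, an even moment does not increase when weights of modulus at most 1 are inserted. We use this fact and the divisor bound freely.

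**(A)** ([2, 4, 5], collected in [6, Lemma 2.1].) Put $\sigma=0.5942$. There is $\eta>0$ such that, for $R\le P^\eta$,
$$\int|h|^8\ll P^{4+\sigma},\qquad\int|h|^{10}\ll P^{6.1992},\qquad\int|h|^t\ll P^{t-4}\quad(t\ge11.96).$$

**(B)** (Weyl's inequality, with [12, Theorem 4.1 and Lemmas 4.3–4.5].) Fix $\delta>0$. If $X$ is large and $|f(\alpha;X)|\ge X^{7/8+\delta}$, then there are coprime $a,q$ with $1\le q\le X$ and
$$f(\alpha;X)\ll\kappa(q)X(1+X^4|\alpha-a/q|)^{-1/4}.$$
Here $\kappa$ is multiplicative, with $\kappa(p^{4i+1})=4p^{-i-1/2}$ and $\kappa(p^{4i+j})=p^{-i-1}$ for $2\le j\le4$. Since $\kappa(q)\ll q^{-1/4}$, it follows that
$$q+X^4|q\alpha-a|\ll(X/|f(\alpha;X)|)^4.\tag{2.1}$$
Since $\sum_qq\kappa(q)^u$ converges for $u>5$, it also follows that
$$\int_{|f|\ge P^{7/8+\delta}}|f|^u\ll P^{u-4}\qquad(u>5).\tag{2.2}$$

**(C)** ([12, Lemma 2.2].) If $(a,q)=1$, $|\gamma-a/q|\le q^{-2}$ and $N,Z\ge1$, then
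$$\sum_{1\le n\le N}\min(Z,\|\gamma n\|^{-1})\ll(NZ/q+N+q)\log(2Nq).$$

**(D)** ([13, Lemma 3.5].) For non-zero integers $a,b,c$, the equation $ax^2+by^2=c$ has $O((|abc|P)^\varepsilon)$ solutions with $1\le x,y\le P$.

**(E)** (Pick's theorem.) A bounded convex plane region of area $S$, whose integer points are not collinear, contains at most $2S+2$ integer points.

Further results from [6] are stated where they are used.

## 3. The tenth moment

In this section, $A\lesssim B$ means that for every $\varepsilon>0$ there is $\eta>0$ such that $A\ll P^\varepsilon B$ whenever $2\le R\le P^\eta$. In particular, $R\lesssim1$.

Call $\Delta\ge0$ *admissible* if $\int|b|^{10}\lesssim P^{6+\Delta}$. By (A), the number $0.2$ is admissible. Fix an admissible $\Delta$. Uniformly for $1\le X\le P$, we then have
$$\int|b(\alpha;X)|^8d\alpha\lesssim X^{4+\sigma},\qquad\int|b(\alpha;X)|^{10}d\alpha\lesssim X^{6+\Delta}.\tag{3.1}$$
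Indeed, these bounds are trivial for $X\le P^{\varepsilon/10}$, and otherwise follow on decreasing $\eta$.

### 3.1. Three preliminary lemmas

Define
$$b^*(\alpha;X)=\max_{Y\le X,\ r\le R}\Big|\sum_{x\in\mathcal B(Y,r)}e(\alpha x^4)\Big|,\qquad G_X(\alpha)=\sum_{1\le d\le X}b^*(d^4\alpha;X/d)^8 .$$
The bounds (3.1) also hold for $b^*$. To see this, note that there are at most $R$ relevant values of $r$, and that for each of them the maximum over $Y$ is at most
$$\int\Big|\sum_{x\in\mathcal B(X,r)}e(\alpha x^4+\vartheta x)\Big|\min(X,\|\vartheta\|^{-1})\,d\vartheta .$$
Now apply Minkowski's inequality. Summing over $d$ gives
$$\|G_X\|_1\lesssim X^{4+\sigma},\qquad\|G_X\|_{5/4}\lesssim X^{4(6+\Delta)/5}.\tag{3.2}$$
By Hölder's inequality,
$$\|G_X\|_{8/7}\le\|G_X\|_1^{3/8}\|G_X\|_{5/4}^{5/8}\lesssim X^{9/2+3\sigma/8+\Delta/2}.\tag{3.3}$$

Write $\mathcal M(M)=\mathcal B(MR,R)\cap(M,MR]$.

**Lemma 3.1.** *Let $1\le M\le X\le P$, and let $J\le P^2$ be a positive integer. Then*
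$$G_X(\alpha)\lesssim M^7X+M^7\sum_{\substack{m\in\mathcal M(M)\\(m,J)=1}}G_{X/M}(m^4\alpha).$$

*Proof.* Let $\mathcal D$ be the set of $d\le P$ all of whose prime factors divide $J$. Then $|\mathcal D|\le P^\varepsilon\prod_{p\mid J}(1-p^{-\varepsilon})^{-1}$ for every $\varepsilon>0$, so $|\mathcal D|\lesssim1$.

For $x\in\mathcal B(Y,r)$, let $x'$ be its largest divisor coprime to $J$. At most $M|\mathcal D|$ values of $x$ have $x'\le M$.

If $x'>M$, list the prime factors of $x'$ in non-increasing order, with multiplicity. Let $m$ be the shortest initial product exceeding $M$, and let $\pi$ be its least prime factor. Then $m\in\mathcal M(M)$. Let $d\in\mathcal D$ be the part of $x/x'$ composed of primes exceeding $\pi$. The numbers $x$ that give rise to a given pair $(m,d)$ are exactly the numbers $dmw$ with $w\in\mathcal B(Y/(dm),\pi)$.

Hölder's inequality therefore gives, for every $1\le X'\le P$,
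$$b^*(\alpha;X')^8\lesssim\min(M,X')^8+M^7\sum_{\substack{m\in\mathcal M(M)\\(m,J)=1}}\ \sum_{d\le X'/M}b^*\big(d^4m^4\alpha;X'/(dM)\big)^8.$$
Apply this with $(c^4\alpha,X/c)$ in place of $(\alpha,X')$, and sum over $c\le X$. The first terms contribute $O(M^7X)$. Collect the other terms according to the value of $cd$, using the divisor bound. ∎

Define the *height* of $\alpha$ at scale $X$ by
$$\operatorname{ht}_X(\alpha)=\min_{q\in\mathbb N}\max(q,X^4\|q\alpha\|).$$
By Dirichlet's theorem, $1\le\operatorname{ht}_X\le X^2$.

**Lemma 3.2.** *For $1\le X\le P$ we have $\int G_X\operatorname{ht}_X^{-\sigma/2}\lesssim X^4$.*

*Proof.* By dyadic decomposition, it suffices to show that
$$\int_{\operatorname{ht}_X\le Y}G_X\lesssim X^4Y^{\sigma/2}\qquad(1\le Y\le X^2).$$
Put $M=X/(2R\sqrt Y)$. If $M<1$, the claim follows from (3.2).

Otherwise, cover the domain by the intervals $|\alpha-a/q|\le Y/(qX^4)$ with $1\le a\le q\le Y$ and $(a,q)=1$. On each interval apply Lemma 3.1 with $J=q$. The term $M^7X$ contributes $O(M^7X\cdot Y^2X^{-4})=O(X^4)$.

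Now fix $m\in\mathcal M(M)$. When $(q,m)=1$, multiplication by $m^4$ permutes the reduced residues modulo $q$. The substitution $\gamma=m^4\alpha$ therefore sends the intervals with $(q,m)=1$ to intervals about distinct reduced fractions $a'/q$, of radius at most $1/(16qY)$. These are disjoint modulo 1. Hence the remaining contribution is
$$\lesssim M^7\sum_{m\in\mathcal M(M)}m^{-4}\|G_{X/M}\|_1\lesssim M^4(X/M)^{4+\sigma}\lesssim X^4Y^{\sigma/2}.\qquad∎$$

**Lemma 3.3.** *Let $\Psi\in\mathbb Z[x]$ have degree at most 4, let $m\le P$ be a positive integer, and let $W\ge0$ be bounded, measurable and 1-periodic. Put*
$$C(\gamma)=\sum_{\substack{1\le x,x'\le P\\x\equiv x'\ (\mathrm{mod}\ m^4)}}e\Big(\gamma\,\frac{\Psi(x)-\Psi(x')}{m^4}\Big).$$
*Then $C(\gamma)\ge0$ for all $\gamma$, and*
$$\int\Big|\sum_{\substack{1\le x\le P\\(\Psi'(x),m)=1}}e(\alpha\Psi(x))\Big|^2W(m^4\alpha)\,d\alpha\lesssim\int C(\gamma)W(\gamma)\,d\gamma .$$

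*Proof.* Non-negativity follows from
$$C(m^4\alpha)=\sum_{\xi\bmod m^4}\Big|\sum_{\substack{1\le x\le P\\x\equiv\xi\ (\mathrm{mod}\ m^4)}}e(\alpha\Psi(x))\Big|^2.$$
In the integral on the left of the lemma, replace $\alpha$ by $\alpha+j/m^4$ and average over $j$ modulo $m^4$. The square becomes a sum of squares, one for each value of $\Psi(x)$ modulo $m^4$. By Hensel's lemma, each value arises from at most $4^{\omega(m)}$ classes $\xi$ with $(\Psi'(\xi),m)=1$. By Cauchy's inequality, the sum of squares is at most $4^{\omega(m)}C(m^4\alpha)$. Finally, $4^{\omega(m)}\lesssim1$. ∎

### 3.2. An auxiliary sum

We now fix the parameters
$$M_1=P^{0.167},\qquad H_1=PM_1^{-4}=P^{0.332},\qquad Q_1=P/M_1=P^{0.833},$$
$$M_2=P^{0.099},\qquad H_2=PM_2^{-4}=P^{0.604},\qquad Q_2=Q_1/M_2=P^{0.734}.$$
For $i=1,2$, the variable $m_i$ runs over $\mathcal M(M_i)$, and $k_i$ runs over the integers in $[1,H_i]$. For real $\phi_1,\phi_2$, put
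$$S_1=\sum_{m_1}e(\gamma k_1^3k_2m_1^8+\phi_1k_1m_1^4),\qquad S_2=\sum_{m_2}e(\gamma k_1k_2^3m_2^8+\phi_2k_2m_2^4),$$
$$E(\gamma)=\frac1{H_1H_2M_1^2M_2^2}\sum_{k_1,k_2}|S_1S_2|^2 .$$
Trivially $E\lesssim1$.

**Lemma 3.4.** *There is a function $E^\sharp\ge0$ such that, uniformly in $\phi_1,\phi_2$,*
$$E(\gamma)\lesssim P^{-0.235}+E^\sharp(\gamma),\qquad\int(E^\sharp)^4\lesssim P^{-2.072}.$$

*Proof.* Expand $|S_2|^2$ as a sum over $m_2,m_2'$. Write $E=E'+E''$, where $E'$ collects the terms with $m_2=m_2'$.

*The term $E'$.* Majorise the range of $k_2$ by a constant multiple of the weight $\big(\sin(\pi k_2/2H_2)/(\pi k_2/2H_2)\big)^2$ on $\mathbb Z$. Poisson summation gives
$$E'\lesssim\frac1{H_1M_1^2M_2}\sum_{m_1,m_1'}N\big(\gamma(m_1^8-m_1'^8)\big),\tag{3.4}$$
where $N(\xi)$ is the cardinality of
$$\mathcal K=\{1\le k\le H_1:\ \|\xi k^3\|\le1/H_2\}.$$

Suppose that $N=N(\xi)\ge1$. For $k\in\mathcal K$, let $y_k$ be the integer nearest to $\xi k^3$. The points $(k^3,y_k)$ and all their differences lie in the parallelogram
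$$|x|\le H_1^3,\qquad|\xi x-y|\le2/H_2,$$
which has area $8H_1^3/H_2$. By the divisor bound, there are $\gg N(N-1)P^{-\varepsilon}$ distinct differences. So by (E), either $N\lesssim(H_1^3/H_2)^{1/2}$, or all the integer points of the parallelogram lie on a line through the origin.

In the latter case, $y_k/k^3$ is a fraction independent of $k\in\mathcal K$. Its denominator divides $r^3$, where $r=\gcd\mathcal K$. The largest element of $\mathcal K$ is at least $rN$. Hence $r\le H_1/N$ and $\|r^3\xi\|\le1/(H_2N^3)$.

Let $V$ run over the powers of 2 in $[1,H_1]$. Let $\mathcal E_V$ be the set of $\xi$ such that $\|r^3\xi\|\le1/(H_2V^3)$ for some $1\le r\le H_1/V$. We have shown that
$$N(\xi)\lesssim(H_1^3/H_2)^{1/2}+\sum_VV\,\mathbf 1_{\mathcal E_V}(\xi).\tag{3.5}$$

Let $B_V(\gamma)$ count the pairs $m_1\ne m_1'$ with $\gamma(m_1^8-m_1'^8)\in\mathcal E_V$. Clearly $B_V\lesssim M_1^2$. With $K=\lfloor H_2V^3/2\rfloor$, the Fejér kernel gives
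$$B_V(\gamma)\ll\frac1K\sum_{m_1\ne m_1'}\ \sum_{r\le H_1/V}\ \sum_{|j|<K}\Big(1-\frac{|j|}K\Big)e\big(\gamma jr^3(m_1^8-m_1'^8)\big).$$
The terms with $j=0$ contribute $\lesssim M_1^2H_1/(H_2V^4)$. Denote the contribution of the other terms by $A_V(\gamma)$. Each frequency occurs $\lesssim1$ times in $A_V$, so
$$\int|A_V|^2\lesssim M_1^2H_1/(H_2V^4).$$

We treat the terms $m_1=m_1'$ in (3.4) trivially, and apply (3.5) to the others. This gives
$$E'\lesssim\frac1{M_1M_2}+\frac{(H_1/H_2)^{1/2}}{M_2}+\frac1{H_1M_1^2M_2}\sum_VV\min(M_1^2,|A_V|).$$
The first two terms are $O(P^{-0.235})$. Since $\min(M_1^2,|A_V|)^4\le M_1^4|A_V|^2$, the last term has fourth moment
$$\lesssim(H_1^3H_2M_1^2M_2^4)^{-1}=P^{-2.33}.$$

*The term $E''$.* Write $n_i=m_i^8-m_i'^8$, so that $n_2\ne0$, and put
$$\Omega=H_1H_2^2M_1^2M_2^2=P^{2.072}.$$
Expand $|S_1|^2$ as well, and apply Cauchy's inequality in all variables except $k_2$. We obtain $|E''|^2\lesssim\Omega^{-1}\Xi(\gamma)$, where
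$$\Xi(\gamma)=\sum_{k_1}\sum_{m_1,m_1'}\sum_{m_2\ne m_2'}\Big|\sum_{k_2}e\big(\gamma k_1(k_1^2n_1k_2+n_2k_2^3)+\phi_2k_2(m_2^4-m_2'^4)\big)\Big|^2.$$
Open the square, and put $l=k_2-k_2'$ and $u=k_2+k_2'$. Each term has a unimodular coefficient, and its frequency is
$$\tfrac14k_1l\big(4k_1^2n_1+n_2(3u^2+l^2)\big).$$
Once $k_1,m_1,m_1',m_2,m_2'$ are fixed, this vanishes for $O(H_2)$ pairs $(l,u)$. So the constant term of $\Xi$ is $\lesssim\Omega/H_2$.

Let $\Xi_0$ be the non-constant part of $\Xi$. A non-zero frequency determines $k_1$ and $l$ up to $\lesssim1$ choices. By Parseval's identity and Cauchy's inequality, $\int|\Xi_0|^2$ is therefore $\lesssim$ the number of solutions of
$$3n_2u^2-3\tilde n_2\tilde u^2=4k_1^2(\tilde n_1-n_1)+l^2(\tilde n_2-n_2).\tag{3.6}$$
Here tildes denote a second copy of the variables $m_1,m_1',m_2,m_2',u$. There are three cases.

1. The right side of (3.6) is non-zero. By (D) there are $\lesssim1$ choices of $(u,\tilde u)$. This gives $\lesssim H_1H_2M_1^4M_2^4$ solutions.
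2. The right side vanishes and $n_2\ne\tilde n_2$. There are $O(H_2)$ choices of $(u,\tilde u)$, and the other variables determine $l$ up to sign. This gives the same bound.
3. The right side vanishes and $n_2=\tilde n_2$. Then $n_1=\tilde n_1$ and $u=\tilde u$. The equation $n_i=\tilde n_i$ has $\lesssim M_i^2$ solutions, so this case gives $\lesssim\Omega$ solutions.

Since $M_1^2M_2^2\le H_2$, we conclude that $\int|\Xi_0|^2\lesssim\Omega$. Thus
$$|E''|\lesssim H_2^{-1/2}+(|\Xi_0|/\Omega)^{1/2},$$
and the last term has fourth moment $\lesssim\Omega^{-1}$. Together with the bound for $E'$, this proves the lemma. ∎

### 3.3. Proof of Theorem 2

**First differencing.** The integral $U=\int|b|^{10}$ counts the solutions in $\mathcal B(P,R)$ of
$$x^4+y_1^4+\dots+y_4^4=x'^4+y_1'^4+\dots+y_4'^4.$$
Call a pair $(x,y)$ *bad* if the largest divisor of $y$ coprime to $x$ is at most $M_1$. As in Lemma 3.1, there are $\lesssim PM_1$ bad pairs. Hence the number of solutions in which some $(x,y_j)$ or $(x',y_j')$ is bad is $\lesssim PM_1\int|b|^8\lesssim P^6$.

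In every other solution we can write $y_j=\mu_jw_j$, with $\mu_j\in\mathcal M(M_1)$ coprime to $x$ and $w_j\in\mathcal B(Q_1,R)$. The same holds on the right side. Let $f_m$ denote $f$ restricted to $(x,m)=1$. Then
$$U\lesssim P^6+\int\Big|\sum_{\mu_1,\dots,\mu_4}f_{\mu_1\cdots\mu_4}(\alpha)\prod_{j=1}^4b(\mu_j^4\alpha;Q_1)\Big|^2d\alpha .$$
Apply Cauchy's inequality and the bound $|z_1z_2z_3z_4|^2\le\sum_j|z_j|^8$. In the $j$th resulting integral, orthogonality allows us to replace $f_{\mu_1\cdots\mu_4}$ by $f_{\mu_j}$. Therefore
$$U\lesssim P^6+M_1^7\sum_{m_1}\int|f_{m_1}(\alpha)|^2|b(m_1^4\alpha;Q_1)|^8d\alpha .$$

Put
$$\Psi_{k,m}(x)=\frac{(x+km^4)^4-x^4}{m^4},\qquad F_{k,m}(\beta)=\sum_{1\le x\le P}e(\beta\Psi_{k,m}(x)).$$
Apply Lemma 3.3 with $\Psi(x)=x^4$, and separate the terms $x=x'$. The Fourier coefficients of $|b(\beta;Q_1)|^8$ are non-negative and even, so the other terms may be extended to all $k_1\le H_1$ and $x\le P$. Using $|b(\beta;Q_1)|^8\le G_{Q_1}(\beta)$ and $M_1^8PH_1Q_1^4=P^6$, we obtain
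$$U\lesssim P^6\big(1+Q_1^\sigma H_1^{-1}+T\big),\qquad T=\frac1{PH_1M_1Q_1^4}\sum_{k_1,m_1}\int|F_{k_1,m_1}|\,G_{Q_1}.\tag{3.7}$$
Here $Q_1^\sigma H_1^{-1}\le P^{0.163}$.

**Second differencing.** By Cauchy's inequality and Lemma 3.2,
$$T^2\lesssim\frac1{P^2H_1M_1Q_1^4}\sum_{k_1,m_1}\int|F_{k_1,m_1}|^2\,G_{Q_1}\operatorname{ht}_{Q_1}^{\sigma/2}.\tag{3.8}$$
Apply Lemma 3.1 with $M=M_2$ and $J=k_1m_1$. Since $\int|F_{k_1,m_1}|^2\le P$, the term $M_2^7Q_1$ contributes $\lesssim M_2^7Q_1^{\sigma-3}/P\le1$ to (3.8).

For the other terms, the definition of height gives
$$\operatorname{ht}_{Q_1}(\beta)\le(M_2R)^4\operatorname{ht}_{Q_2}(m_2^4\beta).$$
Hence $\operatorname{ht}_{Q_1}(\beta)^{\sigma/2}\lesssim w(m_2^4\beta)$, where
$$w(\gamma)=\min\big(Q_1^\sigma,\ M_2^{2\sigma}\operatorname{ht}_{Q_2}(\gamma)^{\sigma/2}\big).$$

Next, with $a=k_1m_1^4$, we have
$$\Psi_{k_1,m_1}'(x)=k_1\big(3(2x+a)^2+a^2\big).$$
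Every prime $p\mid m_2$ is congruent to 5 modulo 6, so $-3$ is a quadratic non-residue modulo $p$. Also $p\nmid k_1m_1$. It follows that $\Psi_{k_1,m_1}'(x)$ is coprime to $m_2$ for *every* integer $x$.

Lemma 3.3, with $W=G_{Q_2}w$, thus applies to the whole sum $F_{k_1,m_1}$. Since $C(\gamma)\ge0$, we may afterwards drop the condition $(m_2,k_1m_1)=1$. The second difference is
$$\frac{\Psi_{k_1,m_1}(x+k_2m_2^4)-\Psi_{k_1,m_1}(x)}{m_2^4}=k_1k_2(3z^2+k_1^2m_1^8+k_2^2m_2^8),$$
where $z=2x+k_1m_1^4+k_2m_2^4$. Separating the diagonal terms, and noting that $M_2^8/(PQ_1^4)=1/(H_2Q_2^4)$, we obtain
$$T^2\lesssim1+Q_2^{-4}\int G_{Q_2}\,w\,\big(H_2^{-1}+|\Theta|\big),\tag{3.9}$$
where
$$\Theta(\gamma)=\frac1{PH_1H_2M_1M_2}\sum_{k_1,k_2,m_1,m_2}\ \sum_{1\le x\le P-k_2m_2^4}e\big(\gamma k_1k_2(3z^2+k_1^2m_1^8+k_2^2m_2^8)\big).$$

**Estimation of $\Theta$.** Since $m_1$ and $m_2$ are odd, $z\equiv k_1+k_2\pmod 2$. Also $1\le z\le Z$, where $Z=3PR^4$. We sum over all such $z$, and detect the conditions $1\le x\le P$ and $1\le x+k_2m_2^4\le P$ by Fourier integrals. Each kernel has $L^1$ norm $O(\log P)$.

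It therefore suffices to bound the integral in (3.9), uniformly in $\phi=(\phi_1,\phi_2,\phi_3)$, with $\Theta$ replaced by
$$\Theta_\phi=\frac1{PH_1H_2M_1M_2}\sum_{k_1,k_2}S_1S_2S_3,\qquad S_3=\sum_{\substack{1\le z\le Z\\z\equiv k_1+k_2\ (\mathrm{mod}\ 2)}}e(3\gamma k_1k_2z^2+\phi_3z).$$
Weyl differencing and the divisor bound give
$$\sum_{k_1,k_2}|S_3|^2\lesssim H_1H_2Z+\sum_{1\le n\le24H_1H_2Z}\min(Z,\|\gamma n\|^{-1}).$$

Put $Y=\frac12\min(P,\operatorname{ht}_{Q_2}(\gamma))$. Choose coprime $a,q$ with $1\le q\le Q_2^4/Y$ and $|q\gamma-a|\le YQ_2^{-4}$. Then $q>Y$, because $Y<\operatorname{ht}_{Q_2}(\gamma)$. As $Q_2^4=H_1H_2P^2$, (C) shows that
$$\sum_{k_1,k_2}|S_3|^2\lesssim H_1H_2P^2/Y.$$
By Cauchy's inequality, $|\Theta_\phi|\lesssim(E/Y)^{1/2}$. We use $E\lesssim1$ when the height is at most $P$, and Lemma 3.4 otherwise. Since $P^{-0.6175}\le H_2^{-1}$, this yields
$$|\Theta_\phi|\lesssim H_2^{-1}+P^{-1/2}(E^\sharp)^{1/2}+\operatorname{ht}_{Q_2}^{-1/2}\mathbf 1_{\operatorname{ht}_{Q_2}\le P}.$$

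We insert these three terms into (3.9). By (3.2), the first contributes
$$\lesssim(Q_1Q_2)^\sigma H_2^{-1}\le P^{0.3272}.$$
By Hölder's inequality, Lemma 3.4 and (3.3), the second contributes
$$\lesssim Q_1^\sigma P^{-1/2}Q_2^{-4}\|G_{Q_2}\|_{8/7}\Big(\int(E^\sharp)^4\Big)^{1/8}\lesssim Q_1^\sigma P^{-0.759}Q_2^{1/2+3\sigma/8+\Delta/2}\le P^{0.2666+0.367\Delta}.$$
By Lemma 3.2, and since $\sigma>1/2$, the third contributes
$$\lesssim M_2^{2\sigma}P^{\sigma-1/2}Q_2^{-4}\int G_{Q_2}\operatorname{ht}_{Q_2}^{-\sigma/2}\lesssim P^{0.212}.$$

Returning to (3.7), we see that if $\Delta$ is admissible, then so is
$$\max(0.1636,\ 0.1333+0.1835\Delta).$$
Starting from $0.2$, we find successively that $0.17$, $0.1645$ and $0.1636$ are admissible. ∎

## 4. The trilinear inequality

For $\nu=1,2$, let $J_\nu(Z)$ be the supremum of
$$\int|f(\alpha)|^{2\nu}\Big|\sum_{n\in\mathcal Z}e(n\alpha)\Big|^2d\alpha$$
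over all sets $\mathcal Z$ of $Z$ integers. The next lemma is due to Kawada and Wooley [9], following Davenport. We include the short proof.

**Lemma 4.1.** *We have $J_1(Z)\ll PZ+P^{1/2+\varepsilon}Z^{3/2}$ and $J_2(Z)\ll P^3Z+P^{2+\varepsilon}Z^{3/2}$.*

*Proof.* Let $D_{\mathbf k}(x)$ be the $\nu$-fold difference of $x^4$ with steps $k_1,\dots,k_\nu$. Weyl differencing bounds the integral by $O(P^{2\nu-1}Z+P^{\nu-1}M)$. Here $M$ counts the triples $(\mathbf k,n,x)$ with $0<|k_i|\le P$, $1\le x\le P$, and both $n$ and $n+D_{\mathbf k}(x)$ in $\mathcal Z$.

By Cauchy's inequality, $M^2\ll P^\nu ZM'$, where $M'$ counts pairs of such triples $(\mathbf k,n,x)$ and $(\mathbf k,n,x')$. The pairs with $D_{\mathbf k}(x)=D_{\mathbf k}(x')$ number $O(M)$.

For the other pairs, fix the two elements $n+D_{\mathbf k}(x)$ and $n+D_{\mathbf k}(x')$ of $\mathcal Z$. Their difference is non-zero, is $O(P^4)$, and is divisible by each $k_i$ and by $x-x'$. Once these divisors are chosen, $x$ satisfies an equation of degree $3-\nu\ge1$, and then $n$ is determined.

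Thus $M'\ll M+P^\varepsilon Z^2$, and so $M\ll P^\nu Z+P^{\nu/2+\varepsilon}Z^{3/2}$. ∎

*Proof of Theorem 3.* We claim that
$$J_2(Z)^{1/2}J_1(Z)\ll P^{2+\varepsilon}Z^2\qquad\text{for all }Z\ge1.\tag{4.1}$$
This follows from the bounds below, in which factors $P^\varepsilon$ are omitted.

| Range | Bound for $J_2$ | Bound for $J_1$ |
|---|---|---|
| $Z\le P$ | $P^2Z^2$ | $PZ$ |
| $P\le Z\le P^2$ | $P^3Z$ | $P^{1/2}Z^{3/2}$ |
| $Z\ge P^2$ | $P^2Z^{3/2}$ | $PZ^{5/4}$ |

The first entry comes from $\int|f|^4\ll P^{2+\varepsilon}$, and the last from $J_1\le(ZJ_2)^{1/2}$. The others are Lemma 4.1.

Put $\psi_1=|F_1^2u_1|$, $\psi_2=|F_2u_2|$ and $\psi_3=|F_3u_3|$. Let $c_1L_1+c_2L_2+c_3L_3=0$ be a primitive integral relation. Every $c_i$ is non-zero. The integral in the theorem equals
$$\sum_{n\in\mathbb Z}\hat\psi_1(c_1n)\hat\psi_2(c_2n)\hat\psi_3(c_3n).$$
This identity is clear for trigonometric polynomials, and both sides are continuous trilinear forms on $L^2$.

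Let $a_i(1)\ge a_i(2)\ge\dots$ be the decreasing rearrangement of the sequence $|\hat\psi_i(c_in)|$. By the rearrangement inequality, the integral is at most $\sum_Za_1(Z)a_2(Z)a_3(Z)$.

For each $i$ and $Z$, there is a trigonometric polynomial $K$ with $Z$ unimodular coefficients such that $Za_i(Z)\le\int\psi_i|K|$. Schwarz's inequality and orthogonality give
$$Za_1(Z)\le\|u_1\|_2J_2(Z)^{1/2},\qquad Za_i(Z)\le\|u_i\|_2J_1(Z)^{1/2}\quad(i=2,3).$$
It remains to bound $\sum_ZZ^{-3}J_2(Z)^{1/2}J_1(Z)$. By (4.1), the terms with $Z\le P^4$ contribute $O(P^{2+\varepsilon})$. By the trivial bound $J_\nu\le P^{2\nu}Z$, the other terms contribute $O(P^2)$. ∎

## 5. A generating function of positive density

The set $\mathcal B(P,R)$ has density zero, so we enlarge it. Fix a sufficiently large integer $\ell$, and from now on put $R=P^{2/\ell}$. Implicit constants may depend on $\ell$.

Let $u=p_1\cdots p_\ell$, where each $p_i$ runs independently over the primes satisfying
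$$p\equiv5\pmod6,\qquad P^{(\ell-2)/\ell^2}<p\le P^{(\ell-1)/\ell^2}.$$
Sums over $u$ are taken with multiplicity. We have $P^{1/\ell}\le P/u\le R$. By Mertens' theorem in progressions, $c_P=\sum_u1/u$ satisfies $c_P\asymp1$. Define
$$g(\alpha)=\sum_uf(u^4\alpha;P/u).$$

Then $g(\alpha)=\sum_xw(x)e(\alpha x^4)$, where $0\le w(x)\ll1$ and $w$ is supported on $\mathcal A(P,R)$. Moreover, $g$ is a sum over $v\le R$ of boundedly weighted Weyl sums over $\mathcal B(P,R)$, evaluated at $v^4\alpha$. For $\ell$ large, Theorem 2 and (A) therefore give
$$\int|g|^{10}\ll P^{6.164},\qquad\int|g|^{12}\ll P^8.\tag{5.1}$$

Put $L=\log\log P$ and $\theta_0=P^{-1/8+0.0001}$, and define
$$\Phi(\xi)=\max\Big(\frac{|f(\xi)|}P,\ \frac{|g(\xi)|^2}{P^2},\ \frac{|h(\xi)|^2}{P^2}\Big).$$
Note that $\Phi\ll1$.

**Lemma 5.1.** *We have $\int_{\Phi>\theta_0}\Phi^{21/4}\ll P^{-4}$.*

*Proof.* It suffices to show that $\{\Phi>\theta\}$ has measure $O(\theta^{-5.1}P^{-4})$ for $\theta\ge\theta_0$. For the set where $|f|>\theta P$, this follows from (2.2).

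For $F\in\{g,h\}$ we use the large values argument of Bourgain [1]. Let $\mathcal E=\{|F|^2>\theta P^2\}$ have measure $\mu$. Write $|F|$ as $F$ times a unimodular function, integrate over $\mathcal E$, and apply Cauchy's inequality to the sum over $x$. For some constant $C$, this gives
$$\theta P^2\mu^2\le\Big(\int_{\mathcal E}|F|\Big)^2\le CP\int_{\mathcal E}\int_{\mathcal E}|f(\xi-\xi')|\,d\xi\,d\xi'.$$
The pairs with $|f(\xi-\xi')|\le\theta P/(2C)$ contribute at most $\frac12\theta P^2\mu^2$ to the right side. Hence, by (2.2),
$$\theta P\mu\ll\int_{|f|>\theta P/(2C)}|f|\ll(\theta P)^{-4.1}P^{1.1}.\qquad∎$$

**Lemma 5.2.** *If $\Phi(\xi)>1/L$, then $|\xi-a/q|\le L^{3000}P^{-4}$ for some integers $a,q$ with $1\le q\le L^{3000}$.*

*Proof.* One of $|f(\xi)|$, $|g(\xi)|$, $|h(\xi)|$ exceeds $P/L$. For $f$, the conclusion follows from (2.1). For $h$, it holds even under the weaker hypothesis $|h(\xi)|\ge PL^{-300}$; see the proof of [6, Lemma 5.1].

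Suppose then that $|g(\xi)|>P/L$. The $u$ with $|f(u^4\xi;P/u)|\ge P/(uL^2)$ satisfy $\sum1/u\gg1/L$. By (2.1), for each such $u$ there is $q\le L^9$ with
$$\|q\xi u^4\|\le L^9(u/P)^4.\tag{5.2}$$
By the pigeonhole principle, a single $q$ serves for a set $\mathcal U\subset(U,2U]$ of $\gg U(\log P)^{-2}$ distinct values of $u$. Here $P^{1-2/\ell}\ll U\le P^{1-1/\ell}$.

Let $y_u$ be the integer nearest to $q\xi u^4$. The points $(u^4,y_u)$ with $u\in\mathcal U$, and all sums of eight of them, lie in the parallelogram
$$|x|\le8(2U)^4,\qquad|q\xi x-y|\le8L^9(2U/P)^4.$$
Its area is $O(U^4L^9P^{-4/\ell})$. By Hua's bound $\int|f(\alpha;2U)|^{16}d\alpha\ll U^{12+\varepsilon}$ and Cauchy's inequality, there are $\gg U^{4-2\varepsilon}$ distinct sums of eight. Taking $\varepsilon$ small in terms of $\ell$, we deduce from (E) that the integer points of the parallelogram lie on a line through the origin.

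Thus $y_u/u^4$ is a fraction independent of $u\in\mathcal U$. A prime dividing its denominator would divide every $u\in\mathcal U$ and would exceed $P^{1/(2\ell)}$. This contradicts the size of $\mathcal U$. So the fraction is an integer $a$, and (5.2) gives $|q\xi-a|\le L^9P^{-4}$. ∎

## 6. Proof of Theorem 1

Put $\Lambda_j=A_j\alpha+B_j\beta$. Call indices $i,j$ *equivalent* if $\Lambda_i$ and $\Lambda_j$ are proportional. Let $r_1\ge r_2\ge\dots$ be the sizes of the equivalence classes, so that $q_0=s-r_1$.

For locally soluble systems with $q_0\ge12$, the bound $\mathscr N(P)\gg P^{s-8}$ is known if $s\ge22$ [6, Theorem 1.1], and also if $r_2\ge6$ [6, Theorem 1.2]. We may therefore assume that
$$s=21,\qquad r_1\le9,\qquad r_2\le5.$$
Order the indices so that the classes are blocks of consecutive integers, with a largest class first. Put
$$F_j=f(\Lambda_j)\quad(j=1,2),\qquad F_j=g(\Lambda_j)\quad(3\le j\le20),\qquad F_{21}=h(\Lambda_{21}),$$
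and let $\mathscr F=F_1\cdots F_{21}$. All the weights are non-negative and bounded, so
$$\mathscr N(P)\gg\iint\mathscr F\,d\alpha\,d\beta.\tag{6.1}$$

Put $Q=(\log P)^{10^{-5}}$. Let $\mathfrak N\subset(\mathbb R/\mathbb Z)^2$ be the union of the boxes
$$|\alpha-a/q|\le QP^{-4},\qquad|\beta-a'/q|\le QP^{-4},$$
with $q\le Q$ and $(a,a',q)=1$. Let $\mathfrak n$ be its complement.

### 6.1. The major arcs

Write $S(q,a)=\sum_{r=1}^qe(ar^4/q)$ and $v(\xi)=\int_0^Pe(\xi t^4)\,dt$. For $q\le Q$, $a\in\mathbb Z$ and $\xi\ll QP^{-4}$, each $F\in\{f,g,h\}$ satisfies
$$F(a/q+\xi)=c_Fq^{-1}S(q,a)v(\xi)+O\big(P(\log P)^{-1/2}\big),\tag{6.2}$$
where $c_F\asymp1$ is positive and independent of $q,a,\xi$. For $f$ and $h$ this is standard; see the proof of [6, Lemma 3.4].

For $g$, note that $(u,q)=1$, so $S(q,au^4)=S(q,a)$. Summing in residue classes gives
$$f\big(u^4(a/q+\xi);P/u\big)=u^{-1}q^{-1}S(q,a)v(\xi)+O(Q^2).$$
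Summing over $u$ proves (6.2), with $c_g=c_P$.

It follows that
$$\iint_{\mathfrak N}\mathscr F=c_f^2c_g^{18}c_h\,\mathfrak S(Q)\mathfrak I(Q)+o(P^{13}),$$
where
$$\mathfrak S(Q)=\sum_{q\le Q}q^{-21}\sum_{\substack{a,a'\bmod q\\(a,a',q)=1}}\prod_jS(q,A_ja+B_ja'),\qquad\mathfrak I(Q)=\iint_{|\alpha|,|\beta|\le QP^{-4}}\prod_jv(\Lambda_j).$$
For a locally soluble system with $s\ge16$ and $q_0\ge12$, [6, Lemmas 3.1 and 3.3] give $\mathfrak S(Q)\gg1$ and $\mathfrak I(Q)\gg P^{s-8}$ for large $Q$. Hence
$$\iint_{\mathfrak N}\mathscr F\gg P^{13}.\tag{6.3}$$

### 6.2. A nineteenth moment

We claim that
$$\iint|F_3F_4\cdots F_{21}|\ll P^{11.249}.\tag{6.4}$$
By Hölder's inequality, the left side is at most $\prod_{j=4}^9I_j^{1/6}$, where
$$I_j=\iint|F_3|\,|F_jF_{j+6}F_{j+12}|^6\le\iint\big(|F_3|^7+|F_j|^7\big)|F_{j+6}F_{j+12}|^6.$$
By our ordering, each of the triples $\{j,j+6,j+12\}$ and $\{3,j+6,j+12\}$ consists of pairwise inequivalent indices.

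Apply Theorem 3, taking each $u_i$ to be the fifth power of the corresponding Weyl sum. By (5.1) and (A),
$$I_j\ll P^{11.246+\varepsilon}\quad(4\le j\le8),\qquad I_9\ll P^{11.2636+\varepsilon}.$$
Since $(5\cdot11.246+11.2636)/6<11.249$, this proves (6.4).

### 6.3. The minor arcs

Write $\Phi_j=\Phi(\Lambda_j)$. Let $\mathfrak n_0$ be the part of $\mathfrak n$ on which $\Phi_j\le\theta_0$ for every $j$. For $1\le k\le21$, let $\mathfrak n_k$ be the part of $\mathfrak n$ on which $\Phi_k=\max_j\Phi_j>\theta_0$. These sets cover $\mathfrak n$.

On $\mathfrak n_0$ we have $|F_1F_2|\le P^{1.7502}$. Thus (6.4) gives
$$\iint_{\mathfrak n_0}|\mathscr F|\ll P^{12.9992}.\tag{6.5}$$

Now fix $k\ge1$. On $\mathfrak n_k$,
$$|F_1|,|F_2|\le P\Phi_k,\qquad|F_j|\le P\Phi_k^{1/2}\quad(j\ge3).\tag{6.6}$$
Let $\mathcal I$ be the set of indices $i\ge3$ inequivalent to $k$. No class contains more than seven of the indices $3,\dots,21$, so $|\mathcal I|\ge12$.

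Suppose that $\Phi_i>1/L$ for some $i\in\mathcal I$ at a point of $\mathfrak n_k$. Then $\Phi_k>1/L$ as well. Apply Lemma 5.2 to $\Lambda_i$ and $\Lambda_k$, and solve for $\alpha,\beta$. The point lies within $O(L^{3000}P^{-4})$ of a rational point with denominator $O(L^{6000})$, and hence lies in $\mathfrak N$. This is a contradiction. Therefore, on $\mathfrak n_k$,
$$|F_i|\le PL^{-1/2}\qquad(i\in\mathcal I).\tag{6.7}$$

For $i\in\mathcal I$, the map $(\alpha,\beta)\mapsto(\Lambda_k,\Lambda_i)$ preserves Haar measure on $(\mathbb R/\mathbb Z)^2$. Lemma 5.1, (5.1) and (A) therefore give
$$\iint_{\mathfrak n_k}\Phi_k^{21/4}|F_i|^{12}\ll P^4\qquad(i\in\mathcal I).\tag{6.8}$$

*Case 1: $|\mathcal I|\ge13$.* Choose a subset $\mathcal I'\subset\mathcal I$ of size twelve, and an index $i'\in\mathcal I\setminus\mathcal I'$. By (6.6) and (6.7), $|F_{i'}|\le P\Phi_k^{1/4}L^{-1/4}$. Apply (6.6) to $F_1$, $F_2$ and the six remaining factors outside $\mathcal I'$. This gives
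$$|\mathscr F|\le P^9L^{-1/4}\Phi_k^{21/4}\prod_{i\in\mathcal I'}|F_i|.$$
By Hölder's inequality and (6.8), $\iint_{\mathfrak n_k}|\mathscr F|\ll P^{13}L^{-1/4}$.

*Case 2: $|\mathcal I|=12$.* The class of $k$ is then $\{1,\dots,9\}$, so $21\in\mathcal I$. By (6.6) and the bound $\Phi\ll1$,
$$|\mathscr F|\ll P^9\Phi_k^{21/4}\prod_{i\in\mathcal I}|F_i|.$$
For $i=21$ we can improve (6.8). By (6.7),
$$|F_{21}|^{12}\le P^{0.04}L^{-0.02}|h(\Lambda_{21})|^{11.96}.$$
So by (A) and Lemma 5.1, the integral in (6.8) is $O(P^4L^{-0.02})$ when $i=21$. Hölder's inequality now gives $\iint_{\mathfrak n_k}|\mathscr F|\ll P^{13}L^{-1/600}$.

Together with (6.5), these two cases show that $\iint_{\mathfrak n}|\mathscr F|=o(P^{13})$. By (6.1) and (6.3), we conclude that $\mathscr N(P)\gg P^{13}$. This proves Theorem 1. ∎
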